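\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\def\R{\mathbb{R}}
\def\e{\epsilon}
\def\g{\gamma}
\def\ka{\kappa}
\def\ii{{\rm i}}
\def\HH{\mathcal{H}}
\def\jpx{\langle x\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\numberwithin{equation}{section}

\begin{document}

\title[The Helmholtz equation with general short-range coefficients]{Well-posedness of the Helmholtz equation and absence of embedded eigenvalues for general short-range coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every weighted $L^2$ estimate for the free resolvent in $\R^d$, $d\ge2$, which is uniform at high energy implies a Carleman estimate. It follows that the Helmholtz equation with the Sommerfeld radiation condition is well posed, and that there are no embedded eigenvalues, whenever the Birman--Schwinger operator of the coefficient is small on small balls and tends to zero at infinity. The coefficient may be a large distribution with unbounded support and no pointwise decay. This contains the $L^{(d+1)/2}$ theorem of Koch and Tataru. It also covers the global Kato class in $\R^3$, interactions on unbounded surfaces and fractals, and weighted Besov spaces of negative order, for which we obtain a bound with explicit dependence on the wavenumber.
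\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Helmholtz equation
\begin{equation}\label{H}
\Delta u+k^2u+Vu=g\quad\text{in }\R^d,
\end{equation}
together with the Sommerfeld radiation condition in its averaged form
\begin{equation}\label{SRC}
\lim_{T\to\infty}\frac1T\int_{|x|<T}\big|\partial_{|x|}u-\ii ku\big|^2dx=0 .
\end{equation}
Here $d\ge2$, $k>0$, and $V$ is a distribution with $\Im V\ge0$. It may depend on $k$, as in the model $V=k^2\varepsilon+\ii k\sigma+\varrho$ of a medium with permittivity contrast $\varepsilon$, absorption $\sigma$ and potential $\varrho$. We assume neither that $V$ is small nor that its support is bounded.

Unbounded interfaces, sparse clouds of scatterers and slowly fading microstructures all lead to coefficients of this kind. For compactly supported $V$ in Besov spaces of order above $-1$, the problem was studied by Li and Zhu \cite{LZ26}. They leave the case of unbounded support open, and ask how slow decay affects well-posedness and the dependence on $k$. We give an answer that is not tied to a particular scale of function spaces.

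\subsection{The limiting absorption principle}

Let $R_0(z)=(-\Delta-z)^{-1}$. The usual treatment of \eqref{H}--\eqref{SRC} has two steps. The first is a weighted estimate for $R_0(z)$ up to the real axis, which makes the Lippmann--Schwinger equation a Fredholm equation. Many such estimates are known: for power weights \cite{A75,AH76}, for $L^p$ weights \cite{KRS87}, for Morrey--Campanato weights \cite{CS90,F11}, and for the Kato and Rollnik classes \cite{RS04}. Others come from weighted Fourier restriction theory. If the Birman--Schwinger operator $|V|^{1/2}R_0(z)|V|^{1/2}$ has norm uniformly less than one, nothing more is needed \cite{K66}. For large $V$, this step gives the limiting absorption principle only outside an exceptional set of energies; see \cite{A75,IS06}.

\subsection{Embedded eigenvalues}

The second step is to show that the exceptional set is empty, and this is known in far fewer cases. Kato \cite{K59} excluded positive eigenvalues for $V=o(|x|^{-1})$. Ionescu and Jerison \cite{IJ03} did so for $V\in L^{d/2}$, $d\ge3$, which is the input of \cite{GS04}. They also constructed a real potential with a positive eigenvalue and
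\begin{equation}\label{IJ}
|V(x)|\le C(1+|x_1|+|x'|^2)^{-1},\quad x=(x_1,x').
\end{equation}
Koch and Tataru \cite{KT06} reached the optimal Lebesgue class $L^{(d+1)/2}$. Their theorem also allows variable metrics, gradient terms and long-range terms, which we do not consider. The proofs in \cite{IJ03,KT06} use Carleman estimates designed for Lebesgue norms.

Outside these classes the second step is often taken as a hypothesis. For the global Kato class in $\R^3$, for instance, local unique continuation is known \cite{S84,KS10}, but the dispersive estimate of Beceanu and Goldberg \cite{BG12} assumes that there are no positive eigenvalues or resonances. We prove that the first step always implies the second, provided that it is uniform at high energy.

\subsection{Main results}

Let $\mu\ge0$ be a Radon measure for which restriction defines a bounded map $J:H^1(\R^d)\to L^2(\mu)$. Then $J^*f=f\mu$. For $\ka>0$ we set
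\[
[\mu]_\ka:=\sup\big\{\|JR_0(z)J^*\|_{L^2(\mu)\to L^2(\mu)}:\ \Re z\ge\ka^2,\ \Im z>0\big\},
\]
and we put $[\mu]_\ka=\infty$ if $J$ is unbounded. For a function $W\ge0$, the number $[W]_\ka$ is the supremum of $\|W^{1/2}R_0(z)W^{1/2}\|_{L^2\to L^2}$. To include distributions, let $\Pi_\ka$ be the Fourier projection onto $\{|\xi|>2\ka\}$ and put
\[
|v|_{\mu,\ka}^2:=\int|v|^2d\mu+\|\nabla\Pi_\ka v\|_{L^2}^2 .
\]

\begin{Definition}\label{def:N}
For $V\in\mathcal D'(\R^d)$ and an open set $\Omega$, let $N_\ka(V;\Omega)$ be the infimum of all $\delta>0$ for which there is a measure $\mu$ with $[\mu]_{\ka/2}\le1$ and
\[
|\langle V,vw\rangle|\le\delta\,|v|_{\mu,\ka}|w|_{\mu,\ka},\quad v\in C_c^\infty(\Omega),\ w\in C_c^\infty(\R^d).
\]
\end{Definition}

If $V$ is a function or a measure, we may take for $\mu$ a multiple of $1_\Omega|V|$. Thus
\begin{equation}\label{meas}
N_\ka(V;\Omega)\le\big[1_\Omega|V|\big]_{\ka/2},
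\end{equation}
and the right-hand side is the Birman--Schwinger norm of $V$ on $\Omega$. With a constant $\delta_0>0$ depending only on $d$, to be fixed in the proofs, we consider the following conditions:
\begin{enumerate}
\item[(H1)] every point has a neighborhood $U$ with $\limsup_{\ka\to\infty}N_\ka(V;U)<\delta_0$;
\item[(H2)] $\lim_{T\to\infty}\sup_{\ka\ge k}N_\ka(V;\{|x|>T\})=0$;
\item[(H3)] $\limsup_{T\to\infty}\sup_{\ka\ge k}N_\ka(V;\{T<|x|<4T\})<\delta_0$.
\end{enumerate}
Clearly (H2) implies (H3). Under (H1), the product $Vu\in H^{-1}_{\rm loc}$ is defined for all $u\in H^1_{\rm loc}$; see Section~\ref{sec:N}.

\begin{Theorem}\label{thm:wp}
Let $\Im V\ge0$ and $\eta>1/2$, and assume {\rm(H1)} and {\rm(H2)}. For every $g\in H^{-1}(\jpx^\eta)$, the problem \eqref{H}--\eqref{SRC} has exactly one solution $u\in H^1_{\rm loc}$, and
\[
\|u\|_{H^1(\jpx^{-\eta})}\le C_{V,k,\eta}\|g\|_{H^{-1}(\jpx^{\eta})}.
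\]
If $V$ is real, the spectrum of the form sum $-\Delta-V$ in $(k^2,\infty)$ is purely absolutely continuous.
\end{Theorem}

\begin{Theorem}\label{thm:ev}
Let $V$ be a complex distribution satisfying {\rm(H1)} and {\rm(H3)}. If $u\in H^1(\R^d)$ solves $(\Delta+k^2+V)u=0$, then $u=0$.
\end{Theorem}

The simplest case reads as follows. Let $W$ be \emph{any} locally bounded weight with $[W]_{k/2}<\infty$. Then Theorem~\ref{thm:wp} applies to every $V$ with $\Im V\ge0$ and $|V|\le aW$, where $a$ is bounded and tends to zero at infinity. The assumption on $W$ is just the uniform limiting absorption principle for $V=0$. Likewise, inserting the estimates \eqref{Agmon} and \eqref{KRS} below into Theorem~\ref{thm:ev} gives Kato's theorem and the $L^{(d+1)/2}$ theorem of \cite{KT06}.

Both theorems rest on the following bound for the Faddeev-type operator $e^{\g\cdot x}(\Delta+k^2)e^{-\g\cdot x}$.

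\begin{Theorem}\label{thm:F}
Let $W>0$ be a weight, $\g\in\R^d$, and $\ka=(k^2+|\g|^2)^{1/2}$. Then
\[
\|W^{1/2}e^{\g\cdot x}u\|_{L^2}\le3[W]_\ka\|W^{-1/2}e^{\g\cdot x}(\Delta+k^2)u\|_{L^2},\quad u\in C_c^\infty(\R^d).
\]
\end{Theorem}

We next give three classes of coefficients that go beyond the Lebesgue scale. Let $\mathcal K_0$ be the closure of the bounded, compactly supported functions on $\R^3$ in the global Kato norm $\sup_y\int|V(x)||x-y|^{-1}dx$.

\begin{Theorem}\label{thm:ex}
Conditions {\rm(H1)} and {\rm(H2)} hold for every $k>0$ in each of the following cases.
\begin{enumerate}
\item[(i)] $d=3$ and $V\in\mathcal K_0$. More generally, $d=3$ and $V$ is a measure such that the best constant in $\int_\Omega|v|^2d|V|\le C_\Omega\int_{\R^3}|\nabla v|^2$ is less than $\delta_0$ on some neighborhood of each point, and tends to zero for $\Omega=\{|x|>T\}$ as $T\to\infty$.
\item[(ii)] $V$ is a measure with $|V|\le C\jpx^{-\rho}\nu$, where $\nu(B(x,r))\le r^\alpha$ for all balls, $d-1\le\alpha<d$, and $\rho>\alpha/d$.
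\item[(iii)] $V\in B^{-s}_{p,\infty}(\jpx^\rho)$, where $d/2<p\le\infty$, $s<1-\frac d{2p}$, and $\rho>\rho_p:=\max\{0,1-\frac{d+1}{2p}\}$.
\end{enumerate}
\end{Theorem}

Case (i) contains $\sum_{n\ge2}(\log n)^{-1}1_{B(x_n,1)}$ with $|x_n|=n^2$, which belongs to no $L^p$ with $p<\infty$. Case (ii) contains $\delta$-interactions on Lipschitz graphs with strength $O(|x|^{-\rho})$, $\rho>1-1/d$, which is slower than Coulomb decay. Case (iii) contains the coefficients of \cite[Theorems 1.1 and 1.2]{LZ26} and removes the assumption of compact support. By \eqref{IJ}, the exponent $\rho_p$ cannot be lowered when it is positive.

\begin{Corollary}\label{cor:disp}
Let $V\in\mathcal K_0$ be real, and suppose that zero is neither an eigenvalue nor a resonance of $H=-\Delta-V$. Then $\|e^{-\ii tH}P_c\|_{L^1\to L^\infty}\lesssim|t|^{-3/2}$, where $P_c$ is the projection onto the continuous spectral subspace.
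\end{Corollary}

Our proof of Theorem~\ref{thm:wp} is quantitative. For coefficients of size $k^2$ it yields the following bound.

\begin{Theorem}\label{thm:k}
Let $0\le s<1$, $1<\rho<2-s$, $\eta>1/2$, $k\ge1$, and $\Im V\ge0$. Suppose that $V$ has norm at most $C_0k^2$ in $B^{-s}_{\infty,\infty}(\jpx^\rho)$ if $s>0$, or in $L^\infty(\jpx^\rho)$ if $s=0$. Then the solution of \eqref{H}--\eqref{SRC} satisfies
\[
\|u\|_{H^1(\jpx^{-\eta})}\le\exp\big(Ck^{\frac{2(\rho+s)}{2\rho-1}}\big)\|g\|_{L^2(\jpx^\eta)},
\]
where $C$ depends only on $d,s,\rho,\eta$ and $C_0$.
\end{Theorem}

For $s=0$ and real $V$, Shapiro \cite{Sh23} proved this with an arbitrarily small loss in the power of $k$. We do not prove matching lower bounds.

The main idea is that the inverse of the Faddeev-type operator is controlled by a Poisson average of modulated free resolvents at energies above $\ka^2$. Since modulations are isometries of $L^2(\mu)$, no information on $\mu$ is needed. We then glue these inverses to an elementary $L^2$ Carleman estimate with a radial weight. The strategy of combining a global $L^2$ estimate with local parametrices is due to Koch and Tataru \cite{KT06}. Links between resolvent and Carleman estimates for particular classes appear in \cite{KRS87,CS90} and, for the time-dependent Schr\"odinger equation, in \cite{Se16}. The regularization of the symbol and the separate treatment of high frequencies are in the spirit of \cite{HT13}.

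Section~\ref{sec:N} fixes the notation, and Section~\ref{sec:F} treats the Faddeev-type operator. The Carleman estimate and Theorem~\ref{thm:ev} are proved in Section~\ref{sec:C}, and Theorem~\ref{thm:wp} in Section~\ref{sec:W}. Section~\ref{sec:ex} contains the applications. One estimate for the free resolvent is deferred to the appendix.

\section{Notations and preliminaries}\label{sec:N}

We write $\|\cdot\|$ for the $L^2$ norm, $\langle\cdot,\cdot\rangle$ for the bilinear pairing of distributions, $B_T=B(0,T)$, and $P=\Delta+k^2$. The Fourier transform is unitary, and $D=-\ii\nabla$ has symbol $\xi$. For a function space $X$, the norm of $X(\jpx^\rho)$ is $\|\jpx^\rho f\|_X$. The Littlewood--Paley blocks are denoted by $\Delta_j$, $j\ge-1$; for $j\ge0$ they have spectrum in $\{\frac342^j\le|\xi|\le\frac832^j\}$. By \cite[Theorem 6.5]{T06},
\[
\|V\|_{B^{-s}_{p,\infty}(\jpx^\rho)}\sim\sup_{j\ge-1}2^{-js}\|\jpx^\rho\Delta_jV\|_{L^p}.
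\]

\subsection{The free resolvent}

Let $E_0=B_{1/k}$ and $E_j=B_{2^j/k}\setminus B_{2^{j-1}/k}$. The Agmon--H\"ormander norms are
\[
\|u\|_*^2:=\sup_{T\ge1/k}\frac1T\int_{B_T}\big(k^2|u|^2+|\nabla u|^2\big),\qquad
\|g\|_\sharp:=\sum_{j\ge0}(2^j/k)^{1/2}\|g\|_{L^2(E_j)}.
\]
For $\eta>1/2$ and $k$ bounded below, $\|u\|_{H^1(\jpx^{-\eta})}\lesssim\|u\|_*$ and $\|g\|_\sharp\lesssim\|g\|_{L^2(\jpx^\eta)}$. We use three classical estimates, from \cite{AH76}, \cite{A75} and \cite{KRS87} respectively (see \cite{F11} for the last one when $d=2$):
\begin{align}
\|R_0(k^2+\ii\e)g\|_*&\lesssim\|g\|_\sharp, &&0<\e\le k^2,\label{AH}\\
\|\jpx^{-\eta}R_0(z)\jpx^{-\eta}\|_{L^2\to L^2}&\lesssim_{\eta,c}|z|^{-1/2}, &&\eta>\tfrac12,\ |z|\ge c>0,\label{Agmon}\\
\|R_0(z)\|_{L^q\to L^{q'}}&\lesssim_p|z|^{\frac d{2p}-1}, &&\tfrac1q-\tfrac1{q'}=\tfrac1p,\ \tfrac d2<p\le\tfrac{d+1}2.\label{KRS}
\end{align}
If $g$ has compact support, then $R_0(k^2+\ii0)g$ satisfies \eqref{SRC}.

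\subsection{Products}

\begin{Lemma}\label{trace}
For $v\in H^1$ we have $\int|v|^2d\mu\le6[\mu]_\ka\big(\|\nabla v\|^2+\ka^2\|v\|^2\big)$.
\end{Lemma}

\begin{proof}
For $z=\ka^2(1+\ii)$,
\[
(\Re+2\Im)\frac1{|\xi|^2-z}=\frac{|\xi|^2+\ka^2}{(|\xi|^2-\ka^2)^2+\ka^4}\ge\frac1{2(|\xi|^2+\ka^2)}.
\]
Integrating against $|\widehat{f\mu}|^2$ gives $\|(\ka^2-\Delta)^{-1/2}J^*f\|^2\le6[\mu]_\ka\|f\|^2_{L^2(\mu)}$. The claim is the dual inequality.
\end{proof}

Hence the inequality in Definition~\ref{def:N} extends to $v\in H^1_0(\Omega)$ and $w\in H^1(\R^d)$, and it defines $Vv\in H^{-1}$. Under (H1), a partition of unity defines $Vu$ for all $u\in H^1_{\rm loc}$.

\section{The regularized Faddeev-type operator}\label{sec:F}

Let $\g\in\R^d$ and $\ka^2=k^2+|\g|^2$. The operator $-e^{\g\cdot x}Pe^{-\g\cdot x}$ has symbol
\[
m_\g=a+\ii b,\qquad a(\xi)=|\xi|^2-\ka^2,\quad b(\xi)=2\g\cdot\xi .
\]
Let $\varsigma(\xi)=1$ if $b(\xi)>0$, and $\varsigma(\xi)=-1$ otherwise. For $\e>0$ we define
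\[
m_{\g,\e}:=m_\g+\ii\e\varsigma,\qquad\HH_{\g,\e}:=m_{\g,\e}(D)^{-1}.
\]
Then $\HH_{0,\e}=R_0(k^2+\ii\e)$, and
\begin{equation}\label{symb}
|m_{\g,\e}|\ge\max\{\e,|m_\g|\},\qquad|m_{\g,\e}(\xi)|\ge\tfrac34|\xi|^2\quad\text{for }|\xi|>2\ka.
\end{equation}

\begin{Proposition}\label{P:F}
For every measure $\mu$ with $[\mu]_\ka<\infty$ and every $f\in L^2(\mu)$,
\[
\|J\HH_{\g,\e}J^*f\|_{L^2(\mu)}\le3[\mu]_\ka\|f\|_{L^2(\mu)},\qquad
\e\|\HH_{\g,\e}J^*f\|^2\le[\mu]_\ka\|f\|_{L^2(\mu)}^2 .
\]
\end{Proposition}

\begin{proof}
The function $\sigma\mapsto(a+\sigma b-\ii\e)^{-1}$ is bounded and holomorphic in the lower half-plane if $b\ge0$, and in the upper half-plane if $b\le0$. Poisson's formula at $\sigma=\mp\ii$ gives
\begin{equation}\label{Poisson}
q:=\frac1{a-\ii(|b|+\e)}=\frac1\pi\int_\R\frac1{a+\sigma b-\ii\e}\,\frac{d\sigma}{1+\sigma^2}.
\end{equation}
For fixed $\g$ and $\e$, the integral of the absolute value is $O(\langle\xi\rangle^{-2})$. Indeed, for large $\xi$ the set where $|a+\sigma b|<a/2$ contributes $O(|b|a^{-2}\log a)$, and its complement contributes $O(1/a)$. We may therefore use Fubini's theorem when testing \eqref{Poisson} on elements of $H^{-1}$. Since $a+\sigma b=|\xi+\sigma\g|^2-\ka^2-\sigma^2|\g|^2$, we obtain
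\[
q(D)=\frac1\pi\int_\R e^{-\ii\sigma\g\cdot x}R_0\big(\ka^2+\sigma^2|\g|^2+\ii\e\big)e^{\ii\sigma\g\cdot x}\,\frac{d\sigma}{1+\sigma^2}.
\]
The modulations commute with $J$ and are unitary on $L^2(\mu)$. Hence $\|Jq(D)J^*\|\le[\mu]_\ka$, and in particular
\begin{equation}\label{Imq}
\int\Im q\,|\widehat{f\mu}|^2d\xi\le[\mu]_\ka\|f\|^2_{L^2(\mu)},\qquad\Im q=\frac{|b|+\e}{|m_{\g,\e}|^2}>0.
\end{equation}
This implies the second estimate. For the first, note that $m_{\g,\e}^{-1}=q-2\ii\,1_{\{b>0\}}\Im q$, and bound the last term by the Cauchy--Schwarz inequality and \eqref{Imq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:F}]
Let $v=e^{\g\cdot x}u$. By \eqref{symb} and dominated convergence, $\HH_{\g,\e}m_\g(D)v\to v$ in $H^1$ as $\e\to0$. Apply Proposition~\ref{P:F} with $\mu=W\,dx$ and $f=W^{-1}m_\g(D)v$.
\end{proof}

Let $Y$ be the space $H^1(\R^d)$ with the equivalent norm given by $\|v\|_Y^2:=|v|_{\mu,\ka}^2+\e\|v\|^2$.

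\begin{Lemma}\label{L:Y}
If $[\mu]_\ka\le1$, then $\|\HH_{\g,\e}F\|_Y\le C\|F\|_{Y^*}$ with an absolute constant $C$.
\end{Lemma}

\begin{proof}
Put $T_1=J$, $T_2=|D|\Pi_\ka$ and $T_3=\e^{1/2}I$, so that $\|v\|_Y^2=\sum\|T_iv\|^2$. Every $F\in Y^*$ can be written as $\sum T_j^*f_j$ with $\sum\|f_j\|^2=\|F\|_{Y^*}^2$. It suffices to bound $T_i\HH_{\g,\e}T_j^*$.

For $i,j\ge2$ this is a bounded Fourier multiplier, by \eqref{symb}. The cases $(i,j)=(1,1)$ and $(3,1)$ are Proposition~\ref{P:F}. The case $(2,1)$ follows from \eqref{symb} and Lemma~\ref{trace}. The bounds for $(2,1)$ and $(3,1)$ involve only $|m_{\g,\e}|$, so they also hold for $\HH_{\g,\e}^*$. Taking adjoints gives the cases $(1,2)$ and $(1,3)$.
\end{proof}

For $\g=0$ we also need the Agmon--H\"ormander norms. With $k=1$, put
\[
\tn{u}:=|u|_{\mu,1}+\|u\|_*+\e^{1/2}\|u\|_{H^1}.
\]
The next lemma is proved in Appendix~\ref{app}.

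\begin{Lemma}\label{L:mix}
Let $k=1$, $0<\e\le1$, and $[\mu]_{1/2}\le1$. If $|\langle F,w\rangle|\le C_F|w|_{\mu,1}$ for all $w\in H^1$, then
\[
\tn{R_0(1+\ii\e)(F+g)}\lesssim_d C_F+\|g\|_\sharp .
\]
\end{Lemma}

\section{Carleman estimates}\label{sec:C}

\subsection{Admissible weights}

We identify functions of $r=|x|$ with radial functions on $\R^d$.

\begin{Definition}
Let $A\ge4$. A positive, nonincreasing, integrable function $t\in C^1[0,\infty)$ with $\tau:=t(0)\ge k$ is called $A$-admissible if, with $\ka(r):=(k^2+t(r)^2)^{1/2}$,
\begin{equation}\label{adm}
|t'|\le t\min\Big\{\frac Ar,\frac k{4A^2}\Big\},\qquad(r^2\ka^2)'\ge\frac{r\ka^2}A .
\end{equation}
\end{Definition}

Given such a function, let $S$ be any number with
\begin{equation}\label{S}
kS\ge2A,\qquad\int_{S/2}^\infty t\,dr\le1 .
\end{equation}
We define
\[
\varphi(r)=\int_0^rt,\qquad\bar r=r+\frac1\tau,\qquad L=\frac{\bar r}{(1+\bar rt)^{1/2}},\qquad\omega=\min\{\bar r,S\}^{1/2}e^\varphi,
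\]
and
\[
Q_x:=B\big(x,\tfrac12L(x)\big),\qquad\|u\|_\omega^2:=\int\omega^2\big(\ka^2|u|^2+|\nabla u|^2\big).
\]
In this section and the next, implicit constants depend only on $d$ and $A$.

\begin{Lemma}\label{L:geo}
We have $\ka\bar r\ge1/2$ and $\ka L\ge1/3$. On $Q_x$, each of $\bar r,t,\ka,L$ is comparable to its value at $x$, and $\omega\sim e^{\ell}$ for an affine function $\ell$ with $|\nabla\ell|=t(x)$.
\end{Lemma}

\begin{proof}
By \eqref{adm}, $t\ge\tau/2$ on $[0,1/k]$. Hence $\ka\bar r\ge1/2$ everywhere, and $\ka^2L^2\ge(\ka\bar r)^2/(1+\ka\bar r)\ge1/6$. Comparability follows from $L\le\bar r$ and $|t'|\lesssim t/\bar r$. If $|x|\le4/\tau$, then $\tau L(x)\le5$, so $\varphi$ and any affine function of slope $t(x)$ have bounded oscillation on $Q_x$. If $|x|>4/\tau$, then $r\sim\bar r$ on $Q_x$ and $|\nabla^2\varphi|\lesssim t/\bar r\le L^{-2}$ there. In this case we use the tangent plane of $\varphi$ at $x$.
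\end{proof}

\subsection{The free operator}

The following computation is a version of the energy method of \cite{K59,CV02,Sh23}.

\begin{Lemma}\label{L:free}
For compactly supported $u\in H^2(\R^d)$, we have $\|u\|_\omega\lesssim\|L\omega Pu\|$.
\end{Lemma}

\begin{proof}
By density we may take $u$ smooth. Let $v=r^{(d-1)/2}e^\varphi u$ and $f=r^{(d-1)/2}e^\varphi Pu$. Write $|\cdot|_0$ and $(\cdot,\cdot)_0$ for the norm and inner product of $L^2(\mathbb S^{d-1})$, and put
\[
\Lambda=-\Delta_{\mathbb S^{d-1}}+\tfrac14(d-1)(d-3)\ge-\tfrac14 .
\]
Then $f=v''-2tv'+(\ka^2-t'-r^{-2}\Lambda)v$. With $E=|v'|_0^2+\ka^2|v|_0^2-r^{-2}(\Lambda v,v)_0$ and $h=r\min\{r,S\}$, we have
\begin{equation}\label{energy}
(hE)'=(h'+4ht)|v'|_0^2+(h\ka^2)'|v|_0^2+\Big(\frac{2h}r-h'\Big)\frac{(\Lambda v,v)_0}{r^2}+2h\Re(f+t'v,v')_0 .
\end{equation}

We claim that $(h\ka^2)'\ge h\ka^2/(Ar)$. For $r<S$ this is \eqref{adm}. For $r>S$, \eqref{S} gives $t\le2/S\le k/A$, so that $(r\ka^2)'\ge\ka^2-2At^2\ge\ka^2/2$.

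The third term in \eqref{energy} vanishes for $r<S$. For $r>S$ it is at least $-\frac h{4r^3}|v|_0^2\ge-\frac{h\ka^2}{8Ar}|v|_0^2$. Moreover, $rt'^2/t\le A|t'|\le\ka^2/(8A)$, and so
\[
2h|t'||v|_0|v'|_0\le ht|v'|_0^2+\frac{h\ka^2}{8Ar}|v|_0^2 .
\]
Since $h'\ge h/r$ and $hE=O(r^{d-1})$ at the origin, integration of \eqref{energy} and the Cauchy--Schwarz inequality give
\[
\int_0^\infty\frac hr\Big((1+rt)|v'|_0^2+\ka^2|v|_0^2\Big)dr\lesssim\int_0^\infty\frac hr\,\frac{r^2}{1+rt}|f|_0^2\,dr\le\|L\omega Pu\|^2 .
\]

For $r\ge1/\tau$ we have $\min\{\bar r,S\}\le2h/r$. For $r\le1/\tau$ we have $\ka\sim\tau$, and we rescale the elementary inequality $\int_0^1|v|^2dr\le3\int_0^1r(|v|^2+|v'|^2)\,dr$. Together these yield $\|\ka\omega u\|\lesssim\|L\omega Pu\|$. Finally $|\nabla\omega|\le2\ka\omega$, so integration by parts gives $\|\omega\nabla u\|\lesssim\|\ka\omega u\|+\|\ka^{-1}\omega Pu\|$. Since $\ka^{-1}\le3L$, the lemma follows.
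\end{proof}

\subsection{Rough coefficients}

By Lemma~\ref{L:geo} and the Vitali covering argument, there is a locally finite family of balls $Q_j=Q_{x_j}$ with bounded overlap, and there are $\chi_j,\tilde\chi_j\in C_c^\infty(Q_j)$ with the following properties. We have $\sum\chi_j=1$, and $\tilde\chi_j=1$ near $\operatorname{supp}\chi_j$. The derivatives of order $n\le2$ of both functions are $O(L_j^{-n})$. Here and below $L_j=L(x_j)$ and $\ka_j=\ka(x_j)$.

\begin{Theorem}\label{thm:C}
There is $\delta=\delta(d,A)>0$ with the following property. If
\begin{equation}\label{balls}
N_{\ka(x)}(V;Q_x)<\delta\quad\text{for all }x\in\R^d,
\end{equation}
then $\|u\|_\omega\lesssim\|L\omega g\|$ whenever $u\in H^1$ has compact support and $g=(P+V)u\in L^2$.
\end{Theorem}

\begin{proof}
Let $\ell_j$ be the affine function of Lemma~\ref{L:geo} on $Q_j$, and put $\g_j=\nabla\ell_j$ and $\e_j=\ka_j/L_j$. Note that $k^2+|\g_j|^2=\ka_j^2$. Let $\mu_j$ be a measure provided by \eqref{balls}, and let $Y_j$ be the space $Y$ with parameters $\mu_j,\ka_j,\e_j$. Define
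\[
v_j=e^{\ell_j}\chi_ju,\qquad c_j^2=\int_{Q_j}\omega^2\big(\ka^2|u|^2+|\nabla u|^2+L^2|g|^2\big).
\]
Then $\|Vv_j\|_{Y_j^*}\le\delta\|v_j\|_{Y_j}$ and $m_{\g_j,\e_j}(D)v_j=Vv_j+e_j$, where
\[
e_j=\ii\e_j\varsigma(D)v_j-e^{\ell_j}\big(\chi_jg+[\Delta,\chi_j]u\big),\qquad\|e_j\|\lesssim c_j/L_j .
\]
By Lemma~\ref{L:Y}, $\|v_j\|_{Y_j}\lesssim\delta\|v_j\|_{Y_j}+\e_j^{-1/2}c_j/L_j$. For small $\delta$ the first term is absorbed. Applying Lemma~\ref{L:Y} again, we find that $y_j:=\HH_{\g_j,\e_j}(Vv_j)$ satisfies $\|y_j\|_{Y_j}\lesssim\delta\e_j^{-1/2}c_j/L_j$. Since $\e_j\le3\ka_j^2$,
\begin{equation}\label{yj}
\ka_j\|y_j\|+\|\nabla y_j\|\lesssim\ka_j\e_j^{-1/2}\|y_j\|_{Y_j}\lesssim\delta c_j .
\end{equation}

Now let $u_j=\tilde\chi_je^{-\ell_j}y_j$. Then $Pu_j=-\chi_jVu+f_j$, with
\[
f_j=\ii\e_j\tilde\chi_je^{-\ell_j}\varsigma(D)y_j+[\Delta,\tilde\chi_j](e^{-\ell_j}y_j).
\]
Both $u_j$ and $f_j$ are supported in $Q_j$, and \eqref{yj} gives $\|u_j\|_\omega+\|L\omega f_j\|\lesssim\delta c_j$. Only finitely many of them are nonzero. The compactly supported function $u-\sum u_j$ solves
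\[
P\Big(u-\sum u_j\Big)=g-\sum f_j\in L^2 ,
\]
so it belongs to $H^2$. Lemma~\ref{L:free} and the bounded overlap give
\[
\|u\|_\omega\lesssim\|L\omega g\|+\delta\Big(\sum c_j^2\Big)^{1/2}\lesssim\|L\omega g\|+\delta\|u\|_\omega .
\]
For small $\delta$ this is the assertion.
\end{proof}

Writing $vw=\sum(\chi_jv)(\tilde\chi_jw)$ and using Lemma~\ref{trace}, we also see that \eqref{balls} implies
\begin{equation}\label{form}
|\langle V,vw\rangle|\lesssim\delta\big(\|\nabla v\|+\tau\|v\|\big)\big(\|\nabla w\|+\tau\|w\|\big).
\end{equation}
We take $\delta$ so small that $V$ has relative form bound at most $1/2$ with respect to $-\Delta$.

\subsection{Absence of eigenvalues}

\begin{Lemma}\label{L:t}
Let $0<\theta<1$, $1-\theta<\theta'\le3$, $A=4/(1-\theta)$, $kR\ge16A^2$, and $\tau\ge k$. Then
\[
t(r)=\tau\Big(1+\frac rR\Big)^{-\theta}\Big(1+\frac r{R'}\Big)^{-\theta'},\qquad R'=\frac{6R}{1-\theta}\Big(\frac{3\tau}k\Big)^{1/\theta},
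\]
is $A$-admissible, and $\int_0^\infty t\le C_{\theta,\theta'}kR'$.
\end{Lemma}

\begin{proof}
The first condition in \eqref{adm} follows from $|t'|/t\le4/(r+R)$. Next,
\[
\frac{(r^2\ka^2)'}{2r}\ge k^2+(1-\theta)t^2-\frac{3rt^2}{r+R'} .
\]
If $r\le(1-\theta)R'/6$, the last fraction is at most $(1-\theta)t^2/2$. Otherwise $t\le k/3$, and the fraction is at most $k^2/3$. In both cases $(r^2\ka^2)'\ge(1-\theta)r\ka^2$. The integral is $O(\tau R^\theta R'^{1-\theta})=O(kR')$.
\end{proof}

We let $\delta_0$ be the smaller of the constants $\delta(d,8)$ in Theorems~\ref{thm:C} and~\ref{thm:ap}.

\begin{Lemma}\label{L:choice}
Under {\rm(H1)} and {\rm(H3)}, there is an $8$-admissible function $t$ for which \eqref{balls} holds with $\delta=\delta_0$.
\end{Lemma}

\begin{proof}
Use Lemma~\ref{L:t} with $\theta=1/2$ and $\theta'=1$. If $|x|\ge R$, then $Q_x\subset\{T<|y|<4T\}$ with $T=2|x|/5$. By (H3) we can fix $R$ so that \eqref{balls} holds for $|x|\ge R$, whatever the value of $\tau\ge k$. On $\overline{B_R}$ we have $t\ge\tau/4$, so $\ka\to\infty$ and $L\to0$ uniformly as $\tau\to\infty$. Cover $\overline{B_R}$ by finitely many neighborhoods from (H1). For large $\tau$, every $Q_x$ with $|x|\le R$ lies in one of them, and \eqref{balls} follows.
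\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ev}]
Fix a smooth nondecreasing function $\psi$ that equals $0$ on $[0,5/4]$ and $1$ on $[2,\infty)$, and put $\psi_T(x)=\psi(|x|/T)$. Take $t$ from Lemma~\ref{L:choice}. The weight $\omega$ is positive and bounded, and $L\le\bar r$. For large $T$, Theorem~\ref{thm:C} gives
\[
\|(1-\psi_T)u\|_\omega\lesssim\|L\omega[\Delta,\psi_T]u\|\lesssim\|\omega\|_{L^\infty}\|u\|_{H^1(|x|>T)} .
\]
Letting $T\to\infty$, we obtain $u=0$.
\end{proof}

\section{Well-posedness}\label{sec:W}

We first study the damped equation
\begin{equation}\label{damp}
(P+V+\ii\e)u=g,\qquad u\in H^1(\R^d),\quad0<\e\le k^2 .
\end{equation}
All our hypotheses are invariant under dilations, so we take $k=1$ in the proofs.

\subsection{Exterior estimates}

For a solution of \eqref{damp}, put
\[
M(T)=T^{-1/2}\|u\|_{H^1(T<|x|<4T)},\qquad G=\|g\|_\sharp+\e^{1/2}\|u\| .
\]
The next result is a quantitative substitute for Rellich's lemma.

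\begin{Proposition}\label{P:ext}
Let $k=1$ and $T\ge1$. Suppose that $N_1(V;\{|x|>T\})<\delta$, where $\delta$ is sufficiently small depending on $d$, and let $\mu$ be a corresponding measure. Then $\psi_Tu=v_1+v_2$, where $v_1=-R_0(1+\ii\e)[\Delta,\psi_T]u$ and
\begin{equation}\label{ext1}
\tn{v_1}\lesssim M(T),\qquad\tn{v_2}\lesssim\delta M(T)+\|g\|_\sharp .
\end{equation}
Moreover, for every $K\ge8$,
\begin{equation}\label{ext2}
M(KT)\lesssim\big(K^{-1}+\delta^{1/2}\big)M(T)+KG .
\end{equation}
\end{Proposition}

\begin{proof}
Write $M=M(T)$. We have $\|[\Delta,\psi_T]u\|_\sharp\lesssim M$ and $v_2=R_0(1+\ii\e)(V\psi_Tu-\psi_Tg)$. Lemma~\ref{L:mix} gives $\tn{v_1}\lesssim M$ and $\tn{v_2}\lesssim\delta(\tn{v_1}+\tn{v_2})+\|g\|_\sharp$. This proves \eqref{ext1}.

For $r>2T$, the function $y=r^{(d-1)/2}v_1$ is smooth and solves $y''+y-r^{-2}\Lambda y=-\ii\e y$. Its energy $E=|y'|_0^2+|y|_0^2-r^{-2}(\Lambda y,y)_0$ satisfies
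\begin{equation}\label{EE}
E'=2r^{-3}(\Lambda y,y)_0+e,\qquad(r^2E)'=2r\big(|y'|_0^2+|y|_0^2\big)+r^2e,
\end{equation}
where $|e|\le2\e|y|_0|y'|_0$. By \eqref{ext1}, $\e^{1/2}\|v_1\|\le\e^{1/2}\|u\|+\tn{v_2}\lesssim\delta M+G$. Therefore
\[
\int_{2T}^\infty|e|\,dr\lesssim\e\|v_1\|_{H^1}\|v_1\|\lesssim M(\delta M+G)=:I .
\]
The function $E$ is integrable at infinity, since $v_1\in H^1$. We integrate the first identity in \eqref{EE} from $r$ to infinity, using $\Lambda\ge-1/4$ and $\|v_1\|_*\lesssim M$. This gives the upper bound $E(r)\le C(r^{-2}M^2+I)$.

Choose $r_0\in(2T,4T)$ with $|E(r_0)|\lesssim M^2$, and integrate the second identity over $(r_0,8KT)$. We obtain
\[
\int_{4T}^{8KT}r|y|_0^2\,dr\lesssim T^2M^2+(KT)^2I .
\]
By Caccioppoli's inequality for $\Delta+1+\ii\e$ on $\{KT/2<|x|<8KT\}$,
\[
(KT)^{-1}\|v_1\|^2_{H^1(KT<|x|<4KT)}\lesssim K^{-2}M^2+I\lesssim(K^{-2}+\delta)M^2+K^2G^2 .
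\]
Adding the bound for $\|v_2\|_*$ gives \eqref{ext2}.
\end{proof}

\subsection{An explicit a priori estimate}

\begin{Theorem}\label{thm:ap}
There is $\delta=\delta(d,A)>0$ with the following property. Let $t$ be $A$-admissible, let $S$ satisfy \eqref{S}, and put $\Phi=\int_0^\infty t$. Suppose that $\Im V\ge0$, that \eqref{balls} holds, and that $N_k(V;\{|x|>S\})<\delta$. If $\|g\|_\sharp<\infty$, then \eqref{damp} has a unique solution, and
\[
\|u\|_*\lesssim\frac\tau k(kS)^3e^{2\Phi}\|g\|_\sharp .
\]
\end{Theorem}

\begin{proof}
The sesquilinear form of \eqref{damp} satisfies G\aa rding's inequality by \eqref{form}, and its imaginary part controls $\e\|u\|^2$. The Lax--Milgram lemma gives existence and uniqueness. Taking the imaginary part also gives
\begin{equation}\label{flux}
\e\|u\|^2\le|\langle g,\bar u\rangle|\lesssim\|g\|_\sharp\|u\|_* .
\end{equation}

Apply Theorem~\ref{thm:C} to $\tilde u=(1-\psi_{KS})u$, where $K\ge8$. Since $\omega\sim S^{1/2}e^\Phi$ for $|x|\ge S$, we have
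\[
Se^\Phi M(S)\lesssim\|\tilde u\|_\omega\lesssim Se^\Phi K^{1/2}M(KS)+KS^{3/2}e^\Phi G .
\]
By \eqref{ext2} with $T=S$,
\[
\|\tilde u\|_\omega\lesssim\big(K^{-1/2}+K^{1/2}\delta^{1/2}\big)\|\tilde u\|_\omega+K^{3/2}S^{3/2}e^\Phi G .
\]
We fix $K$ large and then $\delta$ small, and absorb the first term. Since $\omega^2\ge1/\tau$, it follows that $\|u\|_{H^1(B_{4S})}\lesssim\tau^{1/2}S^{3/2}e^\Phi G$. Together with \eqref{ext1}, this gives $\|u\|_*\lesssim\tau^{1/2}S^{3/2}e^\Phi G$. We conclude by \eqref{flux} and Young's inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:wp}}

By Lemma~\ref{L:choice} and (H2), Theorem~\ref{thm:ap} applies once $S$ is large.

\emph{Existence.} Suppose first that $g\in L^2(\jpx^\eta)$. The solutions $u_\e$ of \eqref{damp} satisfy $\|u_\e\|_*\le C_g$ uniformly in $\e$. Along a sequence $\e\to0$ they converge weakly in $H^1_{\rm loc}$ to a solution $u$ of \eqref{H} with the same bound. Let $\delta>0$ be small. By (H2), estimate \eqref{ext1} holds for all large $T$, and in the limit it gives
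\[
\big\|\psi_Tu+R_0(1+\ii0)[\Delta,\psi_T]u\big\|_*\lesssim\delta C_g+\|\psi_Tg\|_\sharp .
\]
Here we used that only $\psi_Tg$ enters the proof of \eqref{ext1}. The right-hand side can be made arbitrarily small, and $[\Delta,\psi_T]u$ has compact support. Hence $u$ satisfies \eqref{SRC}.

Now let $g\in H^{-1}(\jpx^\eta)$. By \eqref{form}, the operator $\jpx^\eta(\lambda-\Delta-V)\jpx^{-\eta}$ is coercive on $H^1$ for large $\lambda$. So there is $u_0\in H^1(\jpx^\eta)$ with $(\Delta+V-\lambda)u_0=g$. Adding to $u_0$ the solution with source $-(1+\lambda)u_0$ gives the required solution and the estimate.

\emph{Uniqueness.} Let $u\in H^1_{\rm loc}$ solve \eqref{H}--\eqref{SRC} with $g=0$. Write $\psi_T'=\partial_r\psi_T$, so that $0\le\psi_T'\lesssim1/T$. Testing the equation with $(1-\psi_T)\bar u$ and taking imaginary parts gives $\int\psi_T'\Im(\bar u\partial_ru)\le0$. Therefore
\[
\int\psi_T'|u|^2\le\int\psi_T'|\partial_ru-\ii u|^2\to0\quad\text{as }T\to\infty.
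\]
For $f\in C_c^\infty$, let $v$ be the solution with source $f$ constructed above. For large $T$, Green's formula gives
\[
\int uf=\int\psi_T'\big(u(\partial_rv-\ii v)-v(\partial_ru-\ii u)\big).
\]
Since $\|v\|_*<\infty$, the right-hand side tends to zero. Hence $u=0$.

\emph{The spectrum.} Condition (H2) at $k$ implies (H2) at every $k'\ge k$. For $k'$ in a compact interval, the same $R$, $\tau$ and $S$ can be used in Lemma~\ref{L:choice} and Theorem~\ref{thm:ap}. Thus, for $f\in C_c^\infty$, the quantity $\langle(-\Delta-V-k'^2-\ii\e)^{-1}f,\bar f\rangle$ is bounded as $\e\to0^+$, locally uniformly in $k'$. Absolute continuity follows from \cite[Theorem XIII.20]{RS78}. \qed

\section{Classes of rough coefficients}\label{sec:ex}

\subsection{The Kato class}

\begin{proof}[Proof of Theorem~\ref{thm:ex}{\rm(i)}]
In $\R^3$, the kernel of $R_0(z)$ is bounded in modulus by $(4\pi|x-y|)^{-1}$. Hence $[\mu]_\ka\le\|J(-\Delta)^{-1}J^*\|$, which is the best constant in $\int|v|^2d\mu\le C\int|\nabla v|^2$. By \eqref{meas}, this proves the general statement. By Schur's test, that constant is at most $(4\pi)^{-1}$ times the Kato norm of $\mu$. For $V\in\mathcal K_0$, approximation shows that the Kato norms of $1_{B(x,r)}V$ and $1_{\{|x|>T\}}V$ tend to zero as $r\to0$ and $T\to\infty$.
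\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:disp}]
By \cite[Theorem 1]{BG12}, the estimate holds for real $V\in\mathcal K_0$ if $H$ has no eigenvalue or resonance in $[0,\infty)$. Positive eigenvalues are excluded by Theorem~\ref{thm:ev}. To exclude positive resonances, we show that $f=VR_0f$ has no nonzero solution in $L^1$, where $R_0=R_0(k^2+\ii0)$. The incoming case follows by conjugation.

Write $V=V_1+V_2$, where $V_1$ is bounded with compact support and $V_2$ has small Kato norm. Put $\mu=|V_2|\,dx$ and $u=R_0f\in L^2_{\rm loc}$. Then $g=V_1u\in L^2$ has compact support, and $R_0g\in L^2(\mu)$ by Lemma~\ref{L:mix}, rescaled. The series $f-g=\sum_{n\ge1}(V_2R_0)^ng$ converges both in $L^1$ and in $|V_2|L^2(\mu)$. Thus $f=g+h\mu$ with $h\in L^2(\mu)$.

Truncating $h$ and using Lemma~\ref{L:mix} again, we see that $u$ is a limit in $\|\cdot\|_*$ of outgoing free waves with compactly supported sources. So $u\in H^1_{\rm loc}$ solves the homogeneous problem \eqref{H}--\eqref{SRC}. By Theorem~\ref{thm:wp}, $u=0$, and hence $f=0$.
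\end{proof}

\subsection{Surfaces and fractals}

\begin{proof}[Proof of Theorem~\ref{thm:ex}{\rm(ii)}]
We use the fractal restriction theorem for the sphere, due to Wolff \cite{W99} for $d=2$ and to Du and Zhang \cite[Section 2]{DZ19} in general. In dual and rescaled form it states the following. If $0<\beta<(d-1)\alpha/d$ and $f\in L^2(\nu)$ is supported in $B_T$, then
\begin{equation}\label{DZ}
\int_{\mathbb S^{d-1}}|\widehat{f\nu}(\lambda\vartheta)|^2d\vartheta\lesssim_\beta T^{\alpha-\beta}\lambda^{-\beta}\|f\|_{L^2(\nu)}^2,\quad\lambda>0.
\end{equation}
Since $\alpha\ge d-1$ and $\rho>\alpha/d$, we can choose $\beta$ and $\rho'$ with $b:=\beta-d+2\in(0,1)$ and $\alpha-\beta<\rho'<\rho$.

Let $f_1,f_2$ be unit vectors of $L^2(\nu)$ supported in $B_{T_1}$ and $B_{T_2}$, where $1\le T_1\le T_2$. Then
\[
\langle R_0(z)(f_1\nu),\bar f_2\nu\rangle=\int_0^\infty\frac{\Gamma(\lambda)}{\lambda^2-z}\,d\lambda,\qquad
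\Gamma(\lambda)=\lambda^{d-1}\int_{\mathbb S^{d-1}}\widehat{f_1\nu}\,\overline{\widehat{f_2\nu}}(\lambda\vartheta)\,d\vartheta .
\]
Applying \eqref{DZ} to $f_i$ and to $x_nf_i$ gives
\[
|\Gamma(\lambda)|+(T_2+\lambda^{-1})^{-1}|\Gamma'(\lambda)|\lesssim(T_1T_2)^{(\alpha-\beta)/2}\lambda^{1-b}.
\]
Let $\Re z>0$ and $\lambda_0=\Re\sqrt z$. On the interval $|\lambda-\lambda_0|\le\frac12\min\{\lambda_0,1/T_2\}$, we subtract from $\Gamma(\lambda)/(\lambda+\sqrt z)$ its value at $\lambda_0$. Elsewhere we take absolute values. The integral is then
\[
O\big((T_1T_2)^{(\alpha-\beta)/2}\lambda_0^{-b}\log(2+T_2\lambda_0)\big).
\]
For $z=-1$ it is $O((T_1T_2)^{(\alpha-\beta)/2})$.

Put $\mu=\jpx^{-\rho'}\nu$ and sum over pairs of dyadic shells. The bound for $z=-1$ shows that $J$ is bounded. The other bound shows that $[\mu]_\ka$ is finite and tends to zero as $\ka\to\infty$. Since $|V|\lesssim\jpx^{\rho'-\rho}\mu$, both conditions follow from \eqref{meas}.
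\end{proof}

\subsection{Weighted Besov spaces}

\begin{proof}[Proof of Theorem~\ref{thm:ex}{\rm(iii)}]
Put $\sigma=1-d/(2p)$, and fix $\max\{s,0\}<s'<\sigma$ and $\rho_p<\rho'<\rho$. Throughout, $\ka$ is bounded below by a positive constant. For $W\ge0$ we have
\begin{equation}\label{Wp}
[W]_{\ka/2}\lesssim\ka^{-\sigma}\|\jpx^{\rho'}W\|_{L^p}.
\end{equation}
For $p\le(d+1)/2$, this follows from \eqref{KRS} and H\"older's inequality. For larger $p$, complex interpolation between \eqref{Agmon} and the endpoint of \eqref{KRS} gives it, even with the factor $\ka^{-1+(d-1)/(2p)}$.

Let $V$ have norm one in $B^{-s}_{p,\infty}(\jpx^{\rho'})$, and put $W=\sum_j2^{-js'}|\Delta_jV|$. By \eqref{Wp}, the measure $\mu=c\ka^\sigma W\,dx$ satisfies $[\mu]_{\ka/2}\le1$ for a small constant $c$. The blocks with $j=-1$ or $2^j\le8\ka$ contribute $O(\ka^{s'-\sigma})|v|_{\mu,\ka}|w|_{\mu,\ka}$ to $\langle V,vw\rangle$.

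For the other blocks, let $v_j$ and $w_j$ be the Fourier projections of $v$ and $w$ onto $\{|\xi|>2^j/4\}$. The spectrum of $(v-v_j)(w-w_j)$ lies in $\{|\xi|\le2^{j-1}\}$, so
\[
\langle\Delta_jV,vw\rangle=\langle\Delta_jV,v_jw+vw_j-v_jw_j\rangle .
\]
By the inequalities of H\"older and Sobolev,
\[
\|v_j\|_{L^2(\mu)}\lesssim\ka^{\sigma/2}\big\||D|^{d/(2p)}v_j\big\|\lesssim(\ka2^{-j})^\sigma|v|_{\mu,\ka},
\]
and the same holds for $w_j$. So the $j$th block contributes $O(2^{j(s'-\sigma)})|v|_{\mu,\ka}|w|_{\mu,\ka}$. Summing over $j$, we obtain
\[
N_\ka(V;\R^d)\lesssim\ka^{s'-\sigma}\|V\|_{B^{-s}_{p,\infty}(\jpx^{\rho'})}.
\]
This gives (H1). Applying it to $\psi_{T/2}V$ gives
\begin{equation}\label{tail}
N_\ka(V;\{|x|>T\})\lesssim T^{\rho'-\rho}\|V\|_{B^{-s}_{p,\infty}(\jpx^{\rho})},\quad T\ge1,
\end{equation}
because $\jpx^{\rho'-\rho}\psi_{T/2}$ and all its derivatives are $O(T^{\rho'-\rho})$. This gives (H2).
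\end{proof}

\subsection{Dependence on the wavenumber}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
We use Lemma~\ref{L:t} with
\[
\theta=\frac{2\rho-1}{3-2s},\qquad\theta'=2\rho-1-\theta,\qquad R=16A^2,\qquad\tau=C_1k^{4/(3-2s)},
\]
where $C_1\ge1$ will be chosen below. Until then, implicit constants are independent of $k$ and $C_1$. We have
\begin{equation}\label{Rp}
R'^{\,2\rho-1}\sim C_1^{3-2s}k^{1+2s}.
\end{equation}

Fix $x$, and write $r,t,\ka,L$ for the values at $x$. If $s>0$, splitting the Littlewood--Paley series at $2^j\sim\ka$ gives $V=V_0+\operatorname{div}F$, with
\[
|V_0|+\ka|F|\lesssim k^2\ka^s(1+r)^{-\rho}\quad\text{on }Q_x.
\]
If $s=0$, this holds with $F=0$. Let $\phi(y)=\phi_0((y-x)/L)$, where $\phi_0$ is a fixed real Schwartz function with compact spectrum and $\phi_0\ge1$ on $B_1$. By \eqref{Agmon}, scaling and $\ka L\ge1/3$, the measure $\mu=c(\ka/L)\phi^2dy$ satisfies $[\mu]_{\ka/2}\le1$ for a small constant $c$.

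The function $\phi\,(w-\Pi_\ka w)$ has spectrum in a ball of radius $O(\ka)$. Bernstein's inequality therefore gives
\[
\ka\|w\|_{L^2(Q_x)}+\|\nabla w\|_{L^2(Q_x)}\lesssim\ka\|\phi w\|+\|\nabla\Pi_\ka w\|\lesssim(\ka L)^{1/2}|w|_{\mu,\ka}.
\]
We insert this in $\langle V,vw\rangle=\int\big(V_0vw-F\cdot\nabla(vw)\big)$ and use $L^2\le(1+r)/t$. The result is
\begin{equation}\label{Nloc}
N_\ka(V;Q_x)^2\lesssim\frac{k^4(1+r)^{1-2\rho}}{t\,\ka^{2-2s}} .
\end{equation}

For $r\le R'$ we have $\ka\ge t\gtrsim\tau(1+r)^{-\theta}$. For $r\ge R'$ we have $\ka\ge k$ and $t\gtrsim k(R'/r)^{2\rho-1}$. In both cases, using \eqref{Rp} in the second, the right-hand side of \eqref{Nloc} is $O(C_1^{2s-3})$. So \eqref{balls} holds for a large constant $C_1$.

By \eqref{Rp}, $\Phi\lesssim kR'\le Ck^{2(\rho+s)/(2\rho-1)}$. By \eqref{tail} and the formula for $t$, the conditions on $S$ in Theorem~\ref{thm:ap} are met with some $S\le Ck^C$. The bound in that theorem passes to the limit $\e\to0$, which proves the estimate.
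\end{proof}

\section{Conclusion}

For short-range perturbations of the Laplacian, uniqueness needs no information beyond weighted bounds for the free resolvent that are uniform at high energy. Any new bound of this type gives a new class of coefficients for which the Helmholtz equation is well posed and has no embedded eigenvalues.

Our hypotheses involve all energies above a fixed fraction of $k^2$. It would be interesting to know whether, for bounded coefficients, energies near $k^2$ suffice. Long-range terms would also require a new idea, since a bound for the free resolvent carries information only along straight rays.

\appendix

\section{Proof of Lemma~\ref{L:mix}}\label{app}

Write $R_0=R_0(1+\ii\e)$. Note that $\e^{1/2}\|\nabla u\|\le2\e^{1/2}\|u\|+|u|_{\mu,1}$. Lemma~\ref{L:Y} with $\g=0$ bounds $|R_0F|_{\mu,1}$ and $\e^{1/2}\|R_0F\|$. Estimate \eqref{AH} bounds $\|R_0g\|_*$, and also $\e\|R_0g\|^2=\Im\langle R_0g,\bar g\rangle$. It remains to bound $|R_0g|_{\mu,1}$ and $\|R_0F\|_*$. By dyadic summation and by duality, respectively, both bounds follow from
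\begin{equation}\label{key}
|R_0\partial^\alpha g|_{\mu,1}\lesssim T^{1/2}\|g\|,\qquad\operatorname{supp}g\subset\overline{B_T},\quad T\ge1,\quad|\alpha|\le1 .
\end{equation}

Let $\phi\in C_c^\infty(\{1/2<|\xi|<2\})$ equal one near the unit sphere. The operator $(1-\phi(D))R_0\partial^\alpha$ maps $L^2$ to $H^1$ uniformly in $\e$, so Lemma~\ref{trace} handles this part. Since $\Pi_1\phi(D)=0$, we only need to estimate $\phi(D)R_0\partial^\alpha g$ in $L^2(\mu)$.

Let $f\in L^2(\mu)$ have compact support, and let $1/2\le\lambda\le2$. Letting $\e'\to0$ in $\Im\langle R_0(\lambda^2+\ii\e')(f\mu),\bar f\mu\rangle\le\|f\|^2_{L^2(\mu)}$ gives $\int_{|\xi|=\lambda}|\widehat{f\mu}|^2\lesssim\|f\|_{L^2(\mu)}^2$. By duality and Plancherel's theorem in $s$, as in \cite{K66},
\begin{equation}\label{smooth}
\int_\R\int\big|e^{-\ii s|D|}U_0\big|^2d\mu\,ds\lesssim\|U_0\|^2,\qquad\widehat U_0\in C_c^\infty(\{1/2<|\xi|<2\}).
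\end{equation}

Let $\zeta=\sqrt{1+\ii\e}$, with $\Im\zeta>0$. Define $U_0$ by $-\ii|D|U_0=\phi(D)(|D|+\zeta)^{-1}\partial^\alpha g$, and put $U(s)=e^{-\ii s|D|}U_0$. Then
\begin{equation}\label{rep}
\phi(D)R_0\partial^\alpha g=\ii\int_0^\infty e^{\ii s\zeta}\partial_sU\,ds .
\end{equation}
We use Klainerman's vector fields \cite{Kl85}, $Z_0=s\partial_s+x\cdot\nabla$ and $Z_n=s\partial_n+x_n\partial_s$. A computation on the Fourier side gives
\[
Z_0U=e^{-\ii s|D|}(x\cdot\nabla U_0),\qquad Z_nU=e^{-\ii s|D|}(-\ii x_n|D|U_0).
\]
These data have spectrum in $\operatorname{supp}\phi$ and norm $O(T\|g\|)$. Since $(s^2-|x|^2)\partial_s=sZ_0-\sum_{n\ge1}x_nZ_n$, we have $\big|s-|x|\big||\partial_sU|\le\sum_{n=0}^d|Z_nU|$ for $s\ge0$. Hence \eqref{smooth} gives
\[
\int\!\!\int_0^\infty\Big(T+\big|s-|x|\big|\Big)^2|\partial_sU|^2\,ds\,d\mu\lesssim T^2\|g\|^2 .
\]
Finally, $\int_0^\infty(T+|s-|x||)^{-2}ds\le2/T$. The Cauchy--Schwarz inequality in \eqref{rep} now yields \eqref{key}. \qed

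\begin{thebibliography}{99}

\bibitem{A75} S. Agmon, Spectral properties of Schr\"odinger operators and scattering theory, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4), 2 (1975), 151--218.

\bibitem{AH76} S. Agmon and L. H\"ormander, Asymptotic properties of solutions of differential equations with simple characteristics, J. Analyse Math., 30 (1976), 1--38.

\bibitem{BG12} M. Beceanu and M. Goldberg, Schr\"odinger dispersive estimates for a scaling-critical class of potentials, Comm. Math. Phys., 314 (2012), 471--481.

\bibitem{CV02} F. Cardoso and G. Vodev, Uniform estimates of the resolvent of the Laplace--Beltrami operator on infinite volume Riemannian manifolds. II, Ann. Henri Poincar\'e, 3 (2002), 673--691.

\bibitem{CS90} S. Chanillo and E. Sawyer, Unique continuation for $\Delta+v$ and the C. Fefferman--Phong class, Trans. Amer. Math. Soc., 318 (1990), 275--300.

\bibitem{DZ19} X. Du and R. Zhang, Sharp $L^2$ estimates of the Schr\"odinger maximal function in higher dimensions, Ann. of Math., 189 (2019), 837--861.

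\bibitem{F11} R. L. Frank, Eigenvalue bounds for Schr\"odinger operators with complex potentials, Bull. Lond. Math. Soc., 43 (2011), 745--750.

\bibitem{GS04} M. Goldberg and W. Schlag, A limiting absorption principle for the three-dimensional Schr\"odinger equation with $L^p$ potentials, Int. Math. Res. Not., 2004, 4049--4071.

\bibitem{HT13} B. Haberman and D. Tataru, Uniqueness in Calder\'on's problem with Lipschitz conductivities, Duke Math. J., 162 (2013), 497--516.

\bibitem{IJ03} A. D. Ionescu and D. Jerison, On the absence of positive eigenvalues of Schr\"odinger operators with rough potentials, Geom. Funct. Anal., 13 (2003), 1029--1081.

\bibitem{IS06} A. D. Ionescu and W. Schlag, Agmon--Kato--Kuroda theorems for a large class of perturbations, Duke Math. J., 131 (2006), 397--440.

\bibitem{K59} T. Kato, Growth properties of solutions of the reduced wave equation with a variable coefficient, Comm. Pure Appl. Math., 12 (1959), 403--425.

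\bibitem{K66} T. Kato, Wave operators and similarity for some non-selfadjoint operators, Math. Ann., 162 (1966), 258--279.

\bibitem{KRS87} C. E. Kenig, A. Ruiz, and C. D. Sogge, Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators, Duke Math. J., 55 (1987), 329--347.

\bibitem{KS10} D. Kinzebulatov and L. Shartser, Unique continuation for Schr\"odinger operators. Towards an optimal result, J. Funct. Anal., 258 (2010), 2662--2681.

\bibitem{Kl85} S. Klainerman, Uniform decay estimates and the Lorentz invariance of the classical wave equation, Comm. Pure Appl. Math., 38 (1985), 321--332.

\bibitem{KT06} H. Koch and D. Tataru, Carleman estimates and absence of embedded eigenvalues, Comm. Math. Phys., 267 (2006), 419--449.

\bibitem{LZ26} P. Li and Y. Zhu, Well-posedness of the Helmholtz equation with rough coefficients, arXiv:2604.00712.

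\bibitem{RS78} M. Reed and B. Simon, Methods of Modern Mathematical Physics IV, Academic Press, 1978.

\bibitem{RS04} I. Rodnianski and W. Schlag, Time decay for solutions of Schr\"odinger equations with rough and time-dependent potentials, Invent. Math., 155 (2004), 451--513.

\bibitem{S84} E. T. Sawyer, Unique continuation for Schr\"odinger operators in dimension three or less, Ann. Inst. Fourier, 34 (1984), 189--200.

\bibitem{Se16} I. Seo, From resolvent estimates to unique continuation for the Schr\"odinger equation, Trans. Amer. Math. Soc., 368 (2016), 8755--8784.

\bibitem{Sh23} J. Shapiro, Semiclassical resolvent bounds for short range $L^\infty$ potentials with singularities at the origin, arXiv:2306.00748.

\bibitem{T06} H. Triebel, Theory of Function Spaces III, Birkh\"auser, 2006.

\bibitem{W99} T. Wolff, Decay of circular means of Fourier transforms of measures, Int. Math. Res. Not., 1999, 547--567.

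\end{thebibliography}

\end{document}
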